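\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\seq}{\subseteq}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ceil}[1]{{\lceil#1\rceil}}
\newcommand{\floor}[1]{{\lfloor#1\rfloor}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Cell Sampling and Ball Growing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Golovnev, Gur, and Shinkar strengthened Siegel's cell sampling bound for non-adaptive static data structures. They gave an explicit problem with $n$ inputs and $m$ queries for which $t$ probes force space $s\geq\widetilde{\Omega}\left(n\cdot(\frac{m}{n})^{1/(t-1)}\right)$, and two probes force space $s\geq m-o(m)$.

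We give a short, self-contained proof of both bounds. Two probes are handled by growing a single ball in a graph, and the other $t-2$ by one round of ordinary cell sampling. The proof also removes a factor of $2^t$ from the original bound.
\end{abstract}

\section{Introduction}
Let $\F$ be a finite field. A function $f\colon\F^n\times[m]\to\F$ defines a \emph{static data structure problem} with $n$ inputs and $m$ queries. A \emph{non-adaptive data structure} for $f$ with space $s$ and query time $t$ encodes each input $x\in\F^n$ as a string of $s$ cells, each holding an element of $\F$. Every query $i\in[m]$ is assigned a set of at most $t$ cells, independent of $x$, whose contents must determine $f(x,i)$. Computation is free, both for encoding and for answering queries.

Tabulating all the answers gives $(s,t)=(m,1)$, and keeping the raw input gives $(s,t)=(n,n)$. Most problems admit nothing much better~\cite{Mil93}, but far less is known for \emph{explicit} problems, where $f$ is computable in polynomial time. The classical tool is cell sampling~\cite{Sie04,PTW10,Lar12}, which yields $s\geq\widetilde{\Omega}(n\cdot(m/n)^{1/t})$. For two probes over $\F_2$, Viola~\cite{Vio19} obtained $s\geq m/2$. Golovnev, Gur, and Shinkar~\cite{GGS23} then showed that, for non-adaptive data structures over any finite field, the exponent $1/t$ can be raised to $1/(t-1)$, and that two probes require space $m-o(m)$.

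\paragraph{Our results.}
We give a simpler proof of the main theorem of~\cite{GGS23}, in the following slightly stronger form. (Item~2 of \cite[Theorem~1]{GGS23} has an additional $2^t$ in the denominator.)

\begin{restatable}{theorem}{mainthmds}\label{thm:ds}
Let $\F$ be a finite field, and let $n\leq m\leq\poly(n)$. There is an explicit problem with $n$ inputs and $m$ queries for which the space $s$ of any non-adaptive data structure with query time $t$ is bounded as follows.
\begin{enumerate}
  \item If $t=2$, then $s\geq m-O\left(\frac{m}{n}\cdot\log(n)\log(m)\right)$.
  \item If $t\geq3$, then
  \[
    s\geq\Omega\left(n\cdot\left(\frac{m}{n}\right)^{1/(t-1)}\cdot\frac{1}{\log(n)\log(m)}\right)\,.
  \]
\end{enumerate}
The hidden constants depend on neither $t$ nor $\F$.
\end{restatable}

As in~\cite{GGS23}, we view cells as vertices and queries as hyperedges, and look for a small set of queries that outnumber the cells they read. The \emph{gap} of a set of edges is its size minus the number of vertices it covers.

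\begin{restatable}{theorem}{mainthmgraph}\label{thm:graph}
Let $s\geq2$ and $r,g\geq1$ be integers.
\begin{enumerate}
  \item A multigraph with $s$ vertices and more than $s^{1+1/r}$ edges has a set of at most $4r$ edges with positive gap.
  \item Let $t\geq3$, $\ell\geq t-2$, and $k$ be integers with $4\ceil{\log(s)}\cdot(\ell+g)\leq k\leq s$. A $t$-hypergraph with $s$ vertices and at least $3s\cdot(3s/\ell)^{t-2}$ edges has a set of at most $k$ edges with gap at least~$g$.
\end{enumerate}
\end{restatable}

This also implies the hypergraph theorem of~\cite{GGS23} with its original constants (\cref{cor:ggs}).

\paragraph{Comparison to the original proof.}
We keep two ideas of~\cite{GGS23}: the reduction to hypergraphs, and the plan of paying for a small set of vertices with a gap found in a graph. The simplification is in the combinatorial argument, which there has three stages.
\begin{itemize}
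  \item To get gap one in a graph, \cite{GGS23} applies four deletion rules and contracts paths to reach minimum degree three. It then finds a short cycle, splits into two cases, contracts the cycle to find a second one, and undoes the contractions. We replace minimum degree by a property that any minimal dense subgraph has for free: every \emph{set} of vertices touches many edges. Vertices of low degree then need no special treatment, and one search finds both cycles.
  \item To get a larger gap, \cite{GGS23} uses an induction with further contractions. We measure the gap on sets of edges rather than sets of vertices, so it is enough to take a disjoint union.
  \item To pass to hypergraphs, \cite{GGS23} uses an induction on $t$ that rebalances size against gap at each step. We sample one set of vertices, which takes care of $t-2$ probes at once.
\end{itemize}

\paragraph{Comparison to other work.}
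Our tools are standard. Growing a ball until it stops expanding goes back to Awerbuch~\cite{Awe85}, and is familiar from the construction of spanners~\cite{PS89}. The closest result we know to item~1 of \cref{thm:graph}, apart from~\cite{GGS23}, is due to Bujt\'as and Tuza~\cite{BT15}, who find small sets of edges with a prescribed gap by breadth-first search in a subgraph of large minimum degree. Passing to that subgraph costs a constant factor in the number of edges, which the bound $m-o(m)$ cannot afford. Small dense subhypergraphs also appear in work of Alon and Feige~\cite{AF09} on bit probes. For fixed uniformity and target density, Kuang and Wang~\cite{KW26} determine their size up to polylogarithmic factors, by an induction on the uniformity that starts from a theorem of Janzer, Sudakov, and Tomon~\cite{JST22}. They too apply a result repeatedly until a set of extra vertices is paid for.

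Korten, Pitassi, and Impagliazzo~\cite{KPI25} (for even $t$) and Guruswami, Lyu, and Yuan~\cite{GLY25} (for all $t$) have since reached the larger exponent $2/t$, even for adaptive data structures. Their proofs go through the refutation of semi-random constraint satisfaction problems. The resulting bound loses a factor of $|\F|^{O(1)}\log(m)$, so it says nothing over large fields and does not give $m-o(m)$ for two probes.

\section{Preliminaries}
We write $\log$ for the binary logarithm. A \emph{$t$-hypergraph} on a vertex set $V$ is a multiset of subsets of $V$ of size at most $t$, called edges. We take all edges to be non-empty; this loses nothing, since adding a vertex to an edge cannot increase any gap. A \emph{multigraph} is a $2$-hypergraph, so it may have self-loops and parallel edges.

A set $S\seq V$ \emph{spans} an edge $e$ if $e\seq S$, and \emph{touches} $e$ if $e\cap S\neq\emptyset$. For a set of edges $A$, let $V(A)$ be the union of its members, so that the gap of $A$ is $|A|-|V(A)|$.

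\section{Small sets of edges with a gap}
We start with graphs.

\begin{lemma}\label{lem:ball}
Let $r\geq1$ be an integer, and let $G$ be a multigraph with $s$ vertices and more than $s^{1+1/r}$ edges. Then some set of at most $4r$ edges of $G$ has positive gap.
\end{lemma}
\begin{proof}
Put $\lambda=s^{1/r}$, so that $G$ has more than $\lambda s$ edges. Let $U$ be a minimal set of vertices that spans more than $\lambda|U|$ edges, and work in the subgraph induced on $U$. Then
\begin{equation}\label{eq:touch}
  \text{every non-empty $B\seq U$ touches more than $\lambda|B|$ edges,}
\end{equation}
because by minimality $U\setminus B$ spans at most $\lambda(|U|-|B|)$ edges.

Let $T$ be a breadth-first search tree from any vertex $v\in U$, and let $B_j$ be the set of vertices at distance at most $j$ from $v$. Since $|B_0|=1$ and $|B_r|\leq s=\lambda^r$, there is a $j<r$ with $|B_{j+1}|\leq\lambda|B_j|$. By~\eqref{eq:touch}, $B_j$ touches more than $|B_{j+1}|$ edges. All of them lie inside $B_{j+1}$, where $T$ has only $|B_{j+1}|-1$ edges. Hence two of them are not in $T$.

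Let $A$ consist of these two edges and the paths in $T$ from their endpoints to $v$. Then $A$ is a tree with two additional edges on the same vertices, so its gap is $1$. Each of the two edges, together with its paths, contributes at most $1+j+(j+1)\leq2r$ edges, so $|A|\leq4r$.
\end{proof}

\noindent One round of sampling now handles hypergraphs.
\mainthmgraph*
\begin{proof}
Item~1 is \cref{lem:ball}. For item~2, split every edge into a \emph{head} of one or two vertices and a \emph{tail} of at most $t-2$ vertices. By the estimates $(a/b)^b\leq\binom{a}{b}\leq(3a/b)^b$, a uniformly random set $L$ of $\ell$ vertices contains a given tail with probability at least
\[
  \binom{\ell}{t-2}\Big/\binom{s}{t-2}\geq\left(\frac{\ell}{3s}\right)^{t-2}\,.
\]
So we can fix an $L$ that contains the tails of at least $3s$ edges. The heads of these edges, taken with multiplicity, form a multigraph.

Apply \cref{lem:ball} to this multigraph $\ell+g$ times with $r=\ceil{\log(s)}$, each time deleting the edges found. This is possible because fewer than $4r(\ell+g)\leq s$ edges have been deleted before any application, so more than $2s\geq s^{1+1/r}$ remain. The $\ell+g$ sets found are disjoint and each has positive gap. Their union therefore has gap at least $\ell+g$, and its size is at most $4r(\ell+g)\leq k$. Putting the tails back adds only vertices of $L$, and leaves a gap of at least $g$.
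\end{proof}

\noindent The next statement is \cite[Theorem~2]{GGS23}. It follows by substituting parameters, and is not needed for \cref{thm:ds}.

\begin{corollary}\label{cor:ggs}
Let $G$ be a $t$-hypergraph with $s\geq2$ vertices and $m$ edges.
\begin{enumerate}
  \item If $t=2$, $\eps\in(0,1]$, and $m\geq(1+\eps)s$, then some set $S$ of at most $8\log(s)/\eps$ vertices spans more than $|S|$ edges.
  \item If $t\geq3$, $k$ is an integer with $2^{t+2}\log(s)\leq k\leq s$, and $m\geq3s\left(2^{t+3}s\log(s)/k\right)^{t-2}$, then some set $S$ of at most $k$ vertices spans at least $|S|+k/(2^{t+1}\log(s))$ edges.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases we take $S=V(A)$, where $A$ is given by the corresponding item of \cref{thm:graph}.

For item~1, let $r=\floor{\log(s)/\eps}+1$. Then $s^{1/r}<2^\eps\leq1+\eps$ and $4r\leq8\log(s)/\eps$.

For item~2, let $y=k/(2^{t+2}\log(s))\geq1$, $\ell=\floor{ty}\geq t$, and $g=\ceil{2y}$. Since $\ell\geq2y$, we have $m\geq3s(2s/y)^{t-2}\geq3s(3s/\ell)^{t-2}$. Since $s\geq k\geq32$, we also have
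\[
  4\ceil{\log(s)}\cdot(\ell+g)\leq5\log(s)\cdot(t+3)y\leq2^{t+2}\log(s)\cdot y=k\,.\qedhere
\]
\end{proof}

\section{The lower bound for data structures}
The hard problem is polynomial evaluation, the standard source of $k$-wise independence. Let $d=\ceil{\log_{|\F|}(m)}$ and $k=\floor{n/d}$, so that $k=\Omega(n/\log(n))$ for $m\leq\poly(n)$. Identify $\F^d$ with the extension field $\K$ of $\F$ of degree $d$, and fix distinct points $\alpha_1,\dots,\alpha_m\in\K$. Read the first $kd$ entries of $x\in\F^n$ as the coefficients of a polynomial $p_x$ over $\K$ of degree less than $k$, and let $f(x,i)\in\F$ be the first coordinate of $p_x(\alpha_i)$. This problem is explicit: either $\K=\F$, or $|\K|<m^2$ and $\K$ can be constructed by exhaustive search. By interpolation, the answers to any $j\leq k$ queries take all $|\F|^j$ possible values as $x$ varies. We use no other property of $f$.

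\mainthmds*
\begin{proof}
Given a data structure for $f$, form the $t$-hypergraph whose vertices are the $s$ cells and whose $m$ edges are the sets of cells read by the queries. Fewer than $j$ cells cannot determine $|\F|^j$ different tuples of answers, so
\begin{equation}\label{eq:hall}
  \text{no set of at most $k$ edges has positive gap.}
\end{equation}
In particular, $s\geq k$. We may assume that $n$ is large, and that $s\leq m$, as otherwise both bounds hold.

Suppose that $t=2$, and let $r=\floor{k/4}$. By~\eqref{eq:hall} and item~1 of \cref{thm:graph}, $m\leq s^{1+1/r}\leq s\cdot m^{1/r}$. Therefore,
\[
  s\geq m\cdot m^{-1/r}\geq m\left(1-\frac{\ln(m)}{r}\right)=m-O\left(\frac{m}{n}\cdot\log(n)\log(m)\right)\,.
\]

Now suppose that $t\geq3$. If $t>\log(m)$, then $(m/n)^{1/(t-1)}\leq2$, and $s\geq k$ already gives the claim. Otherwise, let
\[
  \ell=\left\lfloor\frac{k}{4\ceil{\log(m)}}\right\rfloor-1=\Omega\left(\frac{n}{\log(n)\log(m)}\right)\,,
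\]
so that $t\leq\ell\leq n$ and $4\ceil{\log(s)}\cdot(\ell+1)\leq k\leq s$. By~\eqref{eq:hall} and item~2 of \cref{thm:graph} with $g=1$, we have $m<3s(3s/\ell)^{t-2}=\ell\cdot(3s/\ell)^{t-1}$. Therefore,
\[
  s>\frac{\ell}{3}\cdot\left(\frac{m}{\ell}\right)^{1/(t-1)}\geq\frac{\ell}{3}\cdot\left(\frac{m}{n}\right)^{1/(t-1)}\,,
\]
which is the claimed bound.
\end{proof}

\end{document}
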